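\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\nd}{{\mathrm{nd}}}

\begin{document}

\title[Power decay for multilinear oscillatory integrals]
{On power decay for multilinear oscillatory integrals,\\ via Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Christ, Li, Tao, and Thiele on
multilinear oscillatory integrals with a nondegenerate polynomial phase and
fewer than $2m$ one-dimensional projections of $\R^m$ in general position.
Three applications of the Cauchy--Schwarz inequality reduce it to van der
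Corput's lemma. Explicit exponents are obtained, and the argument is extended
to subspaces of higher dimensions.
\end{abstract}
\maketitle

\section{Introduction}

Let $V_1,\dots,V_n$ be subspaces of $\R^m$, where $m\ge2$, and let $\pi_j$ be
the orthogonal projection onto $V_j$. A real polynomial $P$, a cutoff function
$\eta\in C^1_0(\R^m)$ and a real number $\lambda$ determine the form
\begin{equation}\label{form}
\Lambda_\lambda(f_1,\dots,f_n)
=\int_{\R^m}e^{i\lambda P(x)}\prod_{j=1}^n f_j(\pi_jx)\,\eta(x)\,dx .
\end{equation}

\begin{definition}
The phase $P$ is \emph{degenerate} if it is a sum of polynomials of the form
$p_j\circ\pi_j$, and \emph{nondegenerate} if it is not.
\end{definition}

A degenerate phase can be absorbed into the functions $f_j$, so it produces no
cancellation. Christ, Li, Tao, and Thiele \cite{cltt} asked whether every other
phase makes the norm of $\Lambda_\lambda$ decay like a power of $|\lambda|$.
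Their main theorem \cite[Theorem~2.1]{cltt} says that it does, uniformly in
$P$, when the $V_j$ are lines in general position and $n<2m$. This is the
oscillatory estimate behind their inequalities for multilinear singular
integrals. Our purpose is to give a simpler proof of it.

The proof in \cite{cltt} is an induction on $n$, starting from the previously
known case $n=m$. It distinguishes two cases according to whether $f_1$
correlates with a polynomial phase, in the spirit of Gowers \cite{gowers}. If
it does, an inequality for the best constant is obtained and an error term is
absorbed. If it does not, $\R^m$ is sliced into planes, which are treated
either by a trilinear decay theorem or by Fourier analysis. The later
extensions \cite{christ,cos,dmv} take the theorem as an input, and we know of
no other proof. The argument below has no induction on $n$, no dichotomy for
the functions or for slices, and no Fourier transform.

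Its starting point is familiar. If each $\pi_j$ annihilates one of two vectors
$u,w$, then two applications of Cauchy--Schwarz remove all the functions $f_j$,
and decay follows provided that $\p_u\p_wP\ne0$. This is not enough. For five
lines in general position in $\R^3$ there are nondegenerate quadratic phases,
but no such pair of nonzero vectors exists, and a third differentiation
destroys the phase.

When $n<2m$, however, many pairs $(u,w)$ have this property for all indices but
one, say $k$. We first remove $f_k$ by Cauchy--Schwarz, which produces two
copies $x,y$ of the variable, linked by $\pi_kx=\pi_ky$. We then use
\emph{different} pairs of directions in the two copies. The outcome is decay
unless
\begin{equation}\label{idea}
\p_u\p_wP(x)=\p_{u'}\p_{w'}P(y)\quad\text{whenever }\pi_kx=\pi_ky .
\end{equation}
After a suitable degenerate polynomial has been subtracted from $P$, the
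identities \eqref{idea} force its Hessian to vanish.

Several ingredients are borrowed. Lemma~\ref{lemma:simple} is a quantitative
form of \cite[Theorem~2.3]{cltt}, and its proof, given here in full, is the
differencing argument of Carbery, Christ, and Wright \cite{ccw}. Dividing all
projections but one into two classes is already a step in \cite{cltt}, and
corresponds to complexity one in the sense of Green and Tao \cite{greentao}.
Lemma~\ref{lemma:pairs} is a relative of Castelnuovo's classical use of pairs
of hyperplanes to show that $2m-1$ general points of $\mathbb P^{m-1}$ impose
independent conditions on quadrics. In the plane, a $TT^*$ reduction of
trilinear to bilinear forms was used by Li and by Gressman and Xiao; see
\cite{gx}. Closest in spirit is the work of Manners \cite{manners1,manners2} on
linear forms over finite fields, in which Fourier-analytic arguments are
replaced by applications of Cauchy--Schwarz that enlarge the system of forms.
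What appears to be new is the criterion \eqref{idea}, and the observation that
it detects nondegeneracy.

\section{Results}

\subsection{Conventions}
Fix a degree $d\ge1$ and a ball $B\subset\R^m$. For a polynomial $Q$ on a
Euclidean space, $\|Q\|$ denotes the maximum of $|Q|$ on the unit ball. In
degrees $\le d$ this is comparable to the maximum on any other fixed ball, and
to the size of the largest coefficient. Put
\[
\|P\|_{\nd}=\inf\Big\|P-\sum_{j}p_j\circ\pi_j\Big\|,
\]
where $p_j$ ranges over the real polynomials of degree $\le d$ on $V_j$. We
write $\p_u=u\cdot\nabla$. Constants implied by $\lesssim$ may depend on
$m,d,B,\{V_j\}$ and on the vectors named in a lemma, but never on the phase,
the cutoff function, $\lambda$, or the functions $f_j$.

Subspaces are \emph{independent} if their sum is direct. Lines $V_1,\dots,V_n$
are in \emph{general position} if any $\min(m,n)$ of them are independent.

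\subsection{Decay estimates}

\begin{theorem}\label{thm:main}
Let $1\le n<2m$, let $V_1,\dots,V_n$ be lines in general position in $\R^m$,
and set $p=\max(1,n/m)<2$. For all real polynomials $P$ of degree $\le d$, all
$\eta\in C^1_0(B)$ and all $\lambda\in\R$,
\begin{align}
|\Lambda_\lambda(f_1,\dots,f_n)|
&\lesssim\|\eta\|_{C^1}\big(1+|\lambda|\,\|P\|_{\nd}\big)^{-1/(8d)}
\prod_j\|f_j\|_{L^\infty},\label{Linfty}\\
|\Lambda_\lambda(f_1,\dots,f_n)|
&\lesssim\|\eta\|_{C^1}\big(1+|\lambda|\,\|P\|_{\nd}\big)^{-(2-p)/(16d)}
\prod_j\|f_j\|_{L^2}.\label{Ltwo}
\end{align}
\end{theorem}

A family of phases of degree $\le d$ is uniformly nondegenerate, in the
terminology of \cite{cltt}, when $\|P\|_{\nd}\ge c>0$ throughout the family.
Thus \eqref{Linfty} and \eqref{Ltwo} give both assertions of
\cite[Theorem~2.1]{cltt}, with explicit exponents. We make no claim that these
exponents are sharp.

Apart from Riesz--Thorin interpolation, the only result that we quote is van
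der Corput's lemma for polynomials, which is also the omitted case $n=0$. The
following form is \cite[Proposition~2.1]{sw}, rescaled and combined with the
trivial bound.

\begin{lemma}\label{lemma:vdc}
Let $Q$ be a real polynomial of degree $\le d$ on $\R^N$ with $Q(0)=0$, and let
$\Psi\in C^1(\R^N)$ be supported in $\{|z|\le\rho\}$. Then
\[
\Big|\int e^{iQ}\,\Psi\Big|\le C_{N,d,\rho}\,\|\Psi\|_{C^1}(1+\|Q\|)^{-1/d}.
\]
\end{lemma}

The method is not confined to lines. Call a vector $u\in\R^m$ \emph{sparse} if
the subspaces $V_j$ for which $\pi_ju\ne0$ are independent.

\begin{theorem}\label{thm:higher}
Let $n\ge1$, and let $V_1,\dots,V_n$ be nonzero subspaces of $\R^m$ of any
dimensions.
\begin{enumerate}
\item[(a)] If the sparse vectors span $\R^m$, then \eqref{Linfty} holds.
\item[(b)] If $M\le n<2M$ and any $M$ of the subspaces are independent, then
\eqref{Linfty} holds, and so does \eqref{Ltwo} with $p=n/M$.
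\end{enumerate}
\end{theorem}

The linear algebra needed for Theorem~\ref{thm:main} is in
\S\ref{section:algebra}, and the differencing argument is in
\S\ref{section:simple}. The theorem is proved in \S\ref{section:lines}.
Theorem~\ref{thm:higher}, which plays no part in that proof, is treated in
\S\ref{section:further}.

\section{Algebraic consequences of general position}\label{section:algebra}

\begin{definition}
A pair $(u,w)$ of vectors in $\R^m$ is \emph{$k$-admissible} if for each
$j\ne k$, at least one of $\pi_ju$ and $\pi_jw$ is zero. It is
\emph{admissible} if it is $k$-admissible for some $k\in\{1,\dots,n\}$.
\end{definition}

Assume the hypotheses of Theorem~\ref{thm:main}. Identify each $V_j$ with $\R$,
so that $\pi_j$ becomes a linear form $\ell_j$. If $n<m$, extend these forms to
a basis $\ell_1,\dots,\ell_m$ of $(\R^m)^*$. In all cases let $u_1,\dots,u_m$
be the basis of $\R^m$ dual to $\ell_1,\dots,\ell_m$.

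\begin{lemma}\label{lemma:pairs}
There is a finite set $S$ of admissible pairs such that
$\max_{(u,w)\in S}|H(u,w)|$ is a norm on the space of bilinear forms $H$ on
$\R^m$. For each $k\le n$ there is a $k$-admissible pair $(a_k,b_k)$ with
$\ell_k(a_k)=\ell_k(b_k)=1$.
\end{lemma}

\begin{proof}
Fix $\mu\le m$. Among $\ell_1,\dots,\ell_n$, only the forms $\ell_j$ with
$j=\mu$ or $j>m$ can be nonzero at $u_\mu$. Since $n<2m$ there are at most $m$
such indices, so these forms are independent. Extend them to a basis, and let
$w_{\mu1},\dots,w_{\mu m}$ be the dual basis. At most one of them is nonzero at
$w_{\mu\nu}$, so $(u_\mu,w_{\mu\nu})$ is admissible.

Let $S$ consist of these $m^2$ pairs. If $H$ vanishes on $S$, then
$H(u_\mu,\cdot)=0$ for every $\mu$, so $H=0$. This proves the first assertion.
In particular $\ell_k(u)\ell_k(w)\ne0$ for some $(u,w)\in S$. That pair must be
$k$-admissible, and rescaling its two vectors gives $(a_k,b_k)$.
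\end{proof}

\section{Simply nondegenerate phases}\label{section:simple}

The next lemma will be used with $r=1$ and $r=2$.

\begin{lemma}\label{lemma:simple}
Let $U_1,\dots,U_r$ be vectors in a Euclidean space $X$. Let $F_1,\dots,F_r$ be
Borel functions on $X$ with $|F_\nu|\le1$ and $F_\nu(z+sU_\nu)=F_\nu(z)$ for
all $z\in X$ and $s\in\R$. If $\Phi$ is a real polynomial of degree $\le d$,
and $\psi\in C^1(X)$ is supported in a fixed ball, then
\[
\Big|\int_X e^{i\Phi}\psi\,F_1\cdots F_r\Big|
\lesssim\|\psi\|_{C^1}
\big(1+\|\p_{U_1}\cdots\p_{U_r}\Phi\|\big)^{-1/(2^rd)}.
\]
\end{lemma}

\begin{proof}
We may assume that $\|\psi\|_{C^1}=1$, and that no $U_\nu$ is zero, the bound
being trivial otherwise. Write $D_hK(z)=K(z+h)\overline{K(z)}$. We claim that
for bounded Borel functions $K$ supported in the given ball,
\begin{equation}\label{box}
\Big|\int_XKF_1\cdots F_r\Big|^{2^r}
\lesssim\int_{\R^r}\int_XD_{s_1U_1}\cdots D_{s_rU_r}K(z)\,dz\,ds .
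\end{equation}
For $r=1$, Cauchy--Schwarz on a bounded subset of $U_1^\perp$ gives
\[
\Big|\int_XKF_1\Big|^2
\lesssim\int_{U_1^\perp}\Big|\int_\R K(z'+tU_1)\,dt\Big|^2dz'
=\frac1{|U_1|}\int_\R\int_XD_{sU_1}K(z)\,dz\,ds .
\]
For $r>1$, apply this inequality to $KF_1\cdots F_{r-1}$ and $F_r$. The shift
$s_r$ is confined to a bounded interval, so by H\"older's inequality the left
side of \eqref{box} is
\[
\lesssim\int_\R\Big|\int_XD_{s_rU_r}K\prod_{\nu<r}D_{s_rU_r}F_\nu\Big|^{2^{r-1}}ds_r .
\]
Each $D_{s_rU_r}F_\nu$ is still invariant in the direction $U_\nu$, so the case
$r-1$ yields \eqref{box}.

For $K=e^{i\Phi}\psi$, the right side of \eqref{box} is
$\iint e^{iQ(z,s)}\Psi(z,s)\,dz\,ds$. Here
$\Psi=D_{s_1U_1}\cdots D_{s_rU_r}\psi$ is supported in a fixed ball of
$X\times\R^r$ and has $C^1$ norm $O(1)$, while $Q$ is the iterated additive
difference of $\Phi$ with steps $s_1U_1,\dots,s_rU_r$. Thus $Q$ has degree
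$\le d$, vanishes when $s=0$, and satisfies
\[
\p_{s_1}\cdots\p_{s_r}Q(z,0)=\p_{U_1}\cdots\p_{U_r}\Phi(z).
\]
Hence $\|\p_{U_1}\cdots\p_{U_r}\Phi\|\lesssim\|Q\|$, and Lemma~\ref{lemma:vdc}
completes the proof.
\end{proof}

\section{Power decay for one-dimensional subspaces}\label{section:lines}

In proving \eqref{Linfty} we replace $\lambda P$ by $P$, and we assume that
$\|\eta\|_{C^1}\le1$ and that the $f_j$ are Borel functions with $|f_j|\le1$.
Write $\Lambda$ for the resulting integral \eqref{form}. The following lemma,
which holds for subspaces of any dimensions, is the main step.

\begin{lemma}\label{lemma:doubling}
Let $(u,w)$ and $(u',w')$ be $k$-admissible pairs with $\pi_ku=\pi_ku'$ and
$\pi_kw=\pi_kw'$. On the space
$X_k=\{(x,y)\in\R^m\times\R^m:\pi_kx=\pi_ky\}$ define the polynomial
\[
T(x,y)=\p_u\p_wP(x)-\p_{u'}\p_{w'}P(y).
\]
Then $|\Lambda|\lesssim(1+\|T\|)^{-1/(8d)}$.
\end{lemma}

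\begin{proof}
Let $\varphi=e^{iP}\eta\prod_{j\ne k}f_j\circ\pi_j$. By Cauchy--Schwarz on
$\pi_k(B)$,
\[
|\Lambda|^2\lesssim\int_{V_k}\Big|\int_{V_k^\perp}\varphi(v+h)\,dh\Big|^2dv
=c\int_{X_k}\varphi(x)\overline{\varphi(y)},
\]
where $c$ is a constant Jacobian. The vectors $U=(u,u')$ and $W=(w,w')$ belong
to $X_k$. By admissibility, each factor $f_j(\pi_jx)$ or
$\overline{f_j(\pi_jy)}$ with $j\ne k$ is invariant in one of the directions
$U,W$. Grouping the factors accordingly, we have
\[
\varphi(x)\overline{\varphi(y)}
=e^{i\Phi(x,y)}\,\eta(x)\overline{\eta(y)}\,F_1(x,y)F_2(x,y),
\qquad\Phi(x,y)=P(x)-P(y),
\]
with $F_1$ invariant along $U$ and $F_2$ along $W$. Since $\p_U\p_W\Phi=T$,
Lemma~\ref{lemma:simple} gives $|\Lambda|^2\lesssim(1+\|T\|)^{-1/(4d)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ and $(a_k,b_k)$ be as in Lemma~\ref{lemma:pairs}. Choose real
polynomials $q_k$ on $\R$, of degree $\le d$, with
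\[
q_k''(t)=(\p_{a_k}\p_{b_k}P)(ta_k).
\]
Replace $P$ by $P-\sum_jq_j\circ\ell_j$ and $f_j$ by $e^{iq_j}f_j$. This
changes neither $\Lambda$ nor $\|P\|_{\nd}$. Now
$\p_{a_k}\p_{b_k}(q_j\circ\ell_j)$ is zero for $j\ne k$, and equals
$q_k''\circ\ell_k$ for $j=k$. So the new phase satisfies
\begin{equation}\label{normalized}
(\p_{a_k}\p_{b_k}P)(ta_k)=0\qquad\text{for all $t\in\R$ and all $k\le n$.}
\end{equation}

Given $(u,w)\in S$, choose $k$ for which it is $k$-admissible, and apply
Lemma~\ref{lemma:doubling} with $u'=\ell_k(u)a_k$ and $w'=\ell_k(w)b_k$. For
every $x\in\R^m$ the point $(x,\ell_k(x)a_k)$ lies in $X_k$, and by
\eqref{normalized},
\[
T\big(x,\ell_k(x)a_k\big)=\p_u\p_wP(x).
\]
Thus $\|\p_u\p_wP\|\lesssim\|T\|$. Lemma~\ref{lemma:pairs}, applied to the
Hessian of $P$ at each point, gives
$\|\nabla^2P\|\lesssim\max_S\|\p_u\p_wP\|$. Therefore
\begin{equation}\label{hessian}
|\Lambda|\lesssim(1+\|\nabla^2P\|)^{-1/(8d)}.
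\end{equation}

By Taylor's formula, $P$ differs from
$P(0)+\sum_{\mu\le m}\p_{u_\mu}P(0)\,\ell_\mu$ by a polynomial of norm
$O(\|\nabla^2P\|)$. The constant and the terms with $\mu\le n$ are degenerate,
so
\[
\|P\|_{\nd}\lesssim\|\nabla^2P\|+\sum_{n<\mu\le m}\|\p_{u_\mu}P\|.
\]
If $n\ge m$ the sum is empty, and \eqref{Linfty} follows from \eqref{hessian}.
If $n<\mu\le m$, then $\prod_jf_j\circ\pi_j$ is invariant along $u_\mu$, and
Lemma~\ref{lemma:simple} with $r=1$ gives
$|\Lambda|\lesssim(1+\|\p_{u_\mu}P\|)^{-1/(2d)}$. Together with
\eqref{hessian}, this proves \eqref{Linfty} for $n<m$ as well.

To obtain \eqref{Ltwo}, drop the normalizations and set $M=\min(m,n)$, so that
$p=n/M$. Let $I_1,\dots,I_n$ be the cyclic shifts of $\{1,\dots,M\}$ modulo
$n$. Each index lies in $M$ of them, and the subspaces indexed by any one of
them are independent. By H\"older's inequality and Fubini's theorem,
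\begin{equation}\label{Lp}
\int_B\prod_j|f_j\circ\pi_j|
\le\prod_{\nu=1}^n\Big(\int_B\prod_{j\in I_\nu}|f_j\circ\pi_j|^p\Big)^{1/n}
\lesssim\prod_j\|f_j\|_{L^p}.
\end{equation}
By the multilinear Riesz--Thorin theorem \cite[\S4.4]{bl}, a form with norm
$A_0$ on $(L^p)^n$ and norm $A_1$ on $(L^\infty)^n$ has norm at most
$A_0^{p/2}A_1^{1-p/2}$ on $(L^2)^n$. Thus \eqref{Lp} and \eqref{Linfty} imply
\eqref{Ltwo}.
\end{proof}

\begin{remark}
The constants are uniform when $\{V_j\}$ ranges over a compact set of
configurations in general position, as is also the case in \cite{cltt}. Indeed,
the vectors in Lemma~\ref{lemma:pairs} are obtained by inverting matrices, so
near any such configuration they can be chosen to vary continuously. The
constant in Lemma~\ref{lemma:simple} depends on the directions only through
upper and lower bounds for their lengths. Hence all constants in the proof are
locally bounded.
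\end{remark}

\section{Further results}\label{section:further}

Only the algebra has to be changed in order to treat subspaces of higher
dimensions. We use the fact that if $\{V_j:j\in J\}$ are independent, then
$x\mapsto(\pi_jx)_{j\in J}$ maps $\R^m$ onto $\prod_{j\in J}V_j$. In
particular, if $J\ne\emptyset$ then
\begin{equation}\label{span}
\R^m=\sum_{k\in J}\ \bigcap_{j\in J\setminus\{k\}}\ker\pi_j .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
(a) Normalize as in \S\ref{section:lines}. Consider all the linear maps
$P\mapsto T$ arising in Lemma~\ref{lemma:doubling}, together with the maps
$P\mapsto\p_uP$ for $u\in\bigcap_j\ker\pi_j$. For each such map $L$,
Lemma~\ref{lemma:doubling} or Lemma~\ref{lemma:simple} gives
$|\Lambda|\lesssim(1+\|LP\|)^{-1/(8d)}$. On the finite-dimensional space of
polynomials of degree $\le d$, finitely many of these maps $L_\nu$ have the
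same common kernel as the whole family. It suffices to show that
$\|P\|_{\nd}=0$ on this kernel, for then
$\|P\|_{\nd}\lesssim\max_\nu\|L_\nu P\|$ for all $P$.

Let $P$ lie in the kernel, and fix $k$. The vanishing of every $T$ means that
for $k$-admissible pairs $(u,w)$ we may write
\[
\p_u\p_wP(x)=H(\pi_kx;\pi_ku,\pi_kw)
\]
for a well-defined function $H$, symmetric in its last two arguments. Suppose
that $u$ is sparse and $\pi_ku\ne0$. Then $\pi_k$ has a linear right inverse
$\sigma_u:V_k\to\R^m$ such that $\pi_j\sigma_u=0$ whenever $j\ne k$ and
$\pi_ju\ne0$. Each pair $(u,\sigma_u\beta)$ is $k$-admissible, so
\begin{equation}\label{gradient}
H(\,\cdot\,;\pi_ku,\beta)=\p_\beta g_u\quad\text{for all }\beta\in V_k,
\qquad\text{where }g_u=(\p_uP)\circ\sigma_u .
\end{equation}

Choose sparse vectors $e_\mu$ whose projections $\alpha_\mu=\pi_ke_\mu$ form a
basis of $V_k$. By \eqref{gradient} and symmetry,
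$\p_{\alpha_\nu}g_{e_\mu}=\p_{\alpha_\mu}g_{e_\nu}$. Hence there is a
polynomial $q_k$ of degree $\le d$ on $V_k$ with
$\p_{\alpha_\mu}q_k=g_{e_\mu}$ for all $\mu$. For any sparse $u$ with
$\alpha=\pi_ku\ne0$, symmetry gives
\[
\p_{\alpha_\mu}g_u=\p_\alpha g_{e_\mu}=\p_{\alpha_\mu}\p_\alpha q_k
\quad\text{for all }\mu .
\]
By \eqref{gradient}, therefore,
$H(\,\cdot\,;\alpha,\beta)=\p_\alpha\p_\beta q_k$ for all $\beta\in V_k$.

Set $R=P-\sum_kq_k\circ\pi_k$. Let $u$ be sparse, and let
$J=\{j:\pi_ju\ne0\}$. If $J$ is empty, then $\p_uR=\p_uP=0$. Otherwise, we have
just shown that $\p_u\p_wR=0$ whenever $(u,w)$ is $k$-admissible for some
$k\in J$, and such vectors $w$ span $\R^m$ by \eqref{span}. Since the sparse
vectors span $\R^m$, $R$ is affine. Its gradient is orthogonal to
$\bigcap_j\ker\pi_j$, and so belongs to $\sum_jV_j$. Thus $R$ is a sum of
affine functions of the $\pi_j$, and $\|P\|_{\nd}=0$.

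(b) Apply \eqref{span} with $J=\{1,\dots,M\}$. A vector in any one of the
summands has at most $n-M+1\le M$ nonzero projections, and is therefore sparse.
So (a) applies. Inequality \eqref{Lp} and the interpolation are unchanged.
\end{proof}

The case $n=3$, $M=2$ contains the trilinear theorem of Christ and Oliveira e
Silva \cite{cos}. For subspaces of a common dimension $\kappa$, in general
position in the sense of \cite{cltt}, part (b) covers the range
$n<2\lfloor m/\kappa\rfloor$. This includes the equidimensional case of the
theorem of Christ \cite{christ}, which concerns generic subspaces with
$(n+2)\kappa\le2m$. It is also the range addressed by the argument for
Theorem~2.4 in the November 2003 preprint version of \cite{cltt}. That theorem
is stated for $n<2m/\kappa$, but $L^2$ decay can fail in this larger range.

\begin{example}
Take $m=3$, $\kappa=n=2$, $\pi_1x=(x_1,x_2)$, $\pi_2x=(x_1,x_3)$, and the
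nondegenerate phase $P=x_1x_2x_3$. Let $\eta=1$ on $[0,1]^3$, and for
$\lambda\ge1$ let $f_1,f_2$ be the indicator function of
$[0,\lambda^{-1}]\times[0,1]$. Then
$\operatorname{Re}\Lambda_\lambda(f_1,f_2)\ge\lambda^{-1}\cos1$, whereas
$\|f_1\|_{L^2}\|f_2\|_{L^2}=\lambda^{-1}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{bl}
J.~Bergh and J.~L\"ofstr\"om,
\emph{Interpolation spaces. An introduction},
Springer, Berlin, 1976.

\bibitem{ccw}
A.~Carbery, M.~Christ, and J.~Wright,
\emph{Multidimensional van der Corput and sublevel set estimates},
J. Amer. Math. Soc. 12 (1999), 981--1015.

\bibitem{christ}
M.~Christ,
\emph{Multilinear oscillatory integrals via reduction of dimension},
arXiv:1107.2352.

\bibitem{cltt}
M.~Christ, X.~Li, T.~Tao, and C.~Thiele,
\emph{On multilinear oscillatory integrals, nonsingular and singular},
Duke Math. J. 130 (2005), 321--351; preprint version arXiv:math/0311039.

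\bibitem{cos}
M.~Christ and D.~Oliveira e Silva,
\emph{On trilinear oscillatory integrals},
Rev. Mat. Iberoam. 30 (2014), 667--684.

\bibitem{dmv}
D.~Dong, D.~Maldague, and D.~Villano,
\emph{Special cases of power decay in multilinear oscillatory integrals},
arXiv:1904.05428.

\bibitem{gowers}
W.~T.~Gowers,
\emph{A new proof of Szemer\'edi's theorem for arithmetic progressions of
length four},
Geom. Funct. Anal. 8 (1998), 529--551.

\bibitem{greentao}
B.~Green and T.~Tao,
\emph{Linear equations in primes},
Ann. of Math. 171 (2010), 1753--1850.

\bibitem{gx}
P.~T.~Gressman and L.~Xiao,
\emph{Maximal decay inequalities for trilinear oscillatory integrals of
convolution type},
arXiv:1511.05233.

\bibitem{manners1}
F.~Manners,
\emph{Good bounds in certain systems of true complexity one},
arXiv:1705.06801.

\bibitem{manners2}
\bysame,
\emph{True complexity and iterated Cauchy--Schwarz},
arXiv:2109.05731.

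\bibitem{sw}
E.~M.~Stein and S.~Wainger,
\emph{Oscillatory integrals related to Carleson's theorem},
Math. Res. Lett. 8 (2001), 789--800.

\end{thebibliography}
\end{document}
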